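\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_{\alpha}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the Grushin embedding theorem]{A short proof of the sharp embedding theorem for generalized Grushin planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C17; Secondary 30L05, 30L10}
\keywords{generalized Grushin plane, quasiplane, bi-Lipschitz embedding}

\begin{abstract}
We give a short proof of the theorem of Romney and Vellis that the Grushin plane $\Ga$ is bi-Lipschitz equivalent to a quasiplane in $\R^{[\alpha]+2}$, including their uniform bound on the bi-Lipschitz constant. The quasiplane is obtained by composing rescaled copies of one bi-Lipschitz homeomorphism of the ambient space.
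\end{abstract}

\maketitle

\section{Introduction}

For $\alpha\geq 0$, the generalized Grushin plane $\Ga$ is $\R^2$ with the Carnot--Carath\'eodory metric of the vector fields $\partial_{x_1}$ and $|x_1|^{\alpha}\partial_{x_2}$. Thus an absolutely continuous path $\sigma=(x_1,x_2)\colon[0,1]\to\R^2$ has length
\[ \ell_{\Ga}(\sigma)=\int_0^1\sqrt{\dot x_1^2+|x_1|^{-2\alpha}\dot x_2^2}\,ds, \]
where $\infty\cdot 0=0$, and the distance $d_{\Ga}$ between two points is the infimum of the lengths of the paths joining them. We refer to \cite{Bellaiche, FrLa} for background.

Seo \cite{Seo} showed that $\mathbb{G}_1$ admits a bi-Lipschitz embedding into some Euclidean space, and Wu \cite{Wu} found one whose image is a quasiplane in $\R^3$. Romney and Vellis \cite{RV} extended Wu's construction to every exponent. Wu \cite{Wu2} gave another argument for $\alpha<1$, and Romney \cite{Romney} embedded a wider class of spaces without seeking the best dimension. We know of no proof of the full theorem of Romney and Vellis other than the original one. The purpose of this paper is to give a short and elementary proof.

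\begin{thm}[Romney--Vellis]\label{thm:main}
Let $N\geq 0$ and $n\geq 1$ be integers. There is a constant $L=L(N,n)>1$ such that $\Ga$ is $L$-bi-Lipschitz homeomorphic to a $2$-dimensional quasiplane in $\R^{N+2}$ whenever $0\leq\alpha\leq N+\frac{n-1}{n}$.
\end{thm}

Here a \emph{$2$-dimensional quasiplane} in $\R^d$ is a set $F(\R^2\times\{0\})$ with $F\colon\R^d\to\R^d$ quasiconformal. When $d=2$ it is the whole plane. The theorem is stated in \cite{RV} for $\alpha\geq N$. In that range the dimension $N+2$ cannot be lowered, as is deduced there from a result of Assouad \cite{Assouad}.

\subsection{Outline of the proof}
As in \cite{Wu, RV}, we compose Meyerson's parametrization of $\Ga$ \cite{Meyerson} with a quasiconformal map of $\R^{N+2}$ whose derivative has the size of a negative power of the distance to a line. The difficulty lies in building this map. In \cite{RV} it is assembled from maps between annular tubes of several types. These are matched along their boundaries by means of flags of faces, and are filled in by unknotting a path one dimension at a time. Rational exponents are treated first, and the others by approximation.

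We surround the line by a chain of double cones. Consecutive cones share only a vertex, so they can be moved by similarities with no faces to match. In Section \ref{sec:basic} we lay a chain of small cones along a lattice path that never moves backwards. This monotonicity makes the straight-line homotopy from the identity an isotopy, and Kirszbraun's theorem then gives a bi-Lipschitz homeomorphism $g$ of the whole space. In Section \ref{sec:snow} we compose rescaled copies of $g$. At almost every point, all but two factors in the chain rule are similarities, so distortion does not accumulate. The exponent $\alpha$, rational or not, enters only through the choice of scales. Theorem \ref{thm:main} follows in Section \ref{sec:proof}.

Several other ingredients come from earlier work. Folded lattice paths are used in \cite{Wu, RV}, and are traced in \cite{RV} to examples of Bonk and Heinonen and of Assouad \cite{Assouad}. Iterating a map that is a similarity on smaller pieces is the method of Gehring and V\"ais\"al\"a \cite{GV}, and the chain of cones is modelled on the von Koch curve. The ideas of tuning the exponent by stretching at only some scales, and of extending an isotopy in short steps, both appear in \cite{RV}.

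\section{Preliminaries}

Let $d\geq2$. We write points of $\R^d=\R\times\R^{d-1}$ as $x=(t,y)$ and $x'=(t',y')$. We put $e=(1,0)$ and call $\R e$ the \emph{axis}. The notation $u\simeq v$ means that $C^{-1}v\leq u\leq Cv$ with $C$ depending only on $N$ and $n$.

A map is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor in $[L^{-1},L]$. Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $F$ of $\R^d$ is \emph{$\eta$-quasisymmetric} if
\[ |x-x'|\leq\tau|x-x''| \quad\text{implies}\quad |F(x)-F(x')|\leq\eta(\tau)|F(x)-F(x'')|. \]
Such a map, composed with a reflection if it reverses orientation, is quasiconformal \cite[Theorem 34.1]{Vais}.

Kirszbraun's theorem \cite{Kirs} says that a Lipschitz map from a subset of $\R^d$ into $\R^d$ extends to $\R^d$ with the same Lipschitz constant. We use it through the following standard perturbation argument.

\begin{lem}\label{lem:ext}
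Let $A\subset\R^d$, let $h\colon A\to\R^d$ be Lipschitz, and put $h_s=(1-s)\,\id+sh$. Suppose that, for some $c>0$,
\[ |h_s(x)-h_s(x')|\geq c|x-x'| \qquad\text{for all } x,x'\in A \text{ and } s\in[0,1]. \]
Then $h$ extends to a bi-Lipschitz homeomorphism of $\R^d$.
\end{lem}

\begin{proof}
For integers $0\leq j<q$ we have, on $h_{j/q}(A)$,
\[ h_{(j+1)/q}\circ h_{j/q}^{-1}=\id+u_j, \qquad u_j=\tfrac1q\,(h-\id)\circ h_{j/q}^{-1}. \]
If $q$ is large, every $u_j$ is $\frac12$-Lipschitz, and so has a $\frac12$-Lipschitz extension to $\R^d$. Then $\id+u_j$ is $2$-bi-Lipschitz on $\R^d$, and it is onto by the contraction principle. The composition of these $q$ maps extends $h$.
\end{proof}

The next lemma estimates distances in a weighted length metric; similar estimates appear in \cite{Romney}. Fix $\beta\in[0,1)$. Let $w\colon(0,\infty)\to(0,\infty)$ be nonincreasing, with $r^{\beta}w(r)$ nondecreasing, and set $w(0)=\sup w$. For a rectifiable path $\sigma$ and points $x\neq x'$, define
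\[ \ell_w(\sigma)=\int_\sigma w(|y|)\,|dx|, \qquad \rho_w(x,x')=|x-x'|\,w\big(|y|+|x-x'|\big). \]

\begin{lem}\label{lem:length}
Every rectifiable path from $x$ to $x'$ has $\ell_w\geq\rho_w(x,x')$. Some path from $x$ to $x'$ made of two segments has $\ell_w\leq\frac{10}{1-\beta}\,\rho_w(x,x')$.
\end{lem}

\begin{proof}
Let $\delta=|x-x'|$. The initial subpath of length $\delta$ stays within distance $|y|+\delta$ of the axis, which gives the first claim.

Write $y=|y|\nu$ with $|\nu|=1$, and put $z=x+(0,2\delta\nu)$ and $R=|y|+2\delta$. The segments from $z$ to $x$ and from $z$ to $x'$ have total length at most $5\delta$. Parametrize either one affinely by $s\in[0,1]$. Its component in the direction $(0,\nu)$ starts at $R$ and drops by an amount in $[\delta,3\delta]$, so it equals $R(1-bs)$ with $0<b\leq\frac32$. Since $|1-bs|\leq1$, the weight at time $s\neq1/b$ is at most
\[ w(R|1-bs|)\leq w(R)\,|1-bs|^{-\beta}\leq w(|y|+\delta)\,|s-s_0|^{-\beta}, \]
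where $s_0=\min\{1,1/b\}$. Finally, $\int_0^1|s-s_0|^{-\beta}ds\leq\frac{2}{1-\beta}$.
\end{proof}

\section{The basic construction}\label{sec:basic}

From now on $N$ and $n$ are fixed and $d=N+2$. Consider the tube and the chain of double cones
\[ T=\{(t,y):|y|\leq1\}, \qquad U=\{(t,y):4|y|\leq\dist(t,\Z)\}. \]
For every integer $K\geq1$ we have $K^{-1}T\subset T$ and $K^{-1}U\subset U$. This section proves the following proposition.

\begin{prop}\label{prop:g}
There are integers $K>M>1$ with $K\geq M^{d-1/n}$ and a bi-Lipschitz homeomorphism $g$ of $\R^d$ such that, with $\lambda=K/M$,
\begin{enumerate}
\item $g$ fixes the origin and every point outside $T$;
\item $g(T)=T$ and $g(U)=U$;
\item $\lambda^{-1}Dg$ is orthogonal almost everywhere on $K^{-1}U\cup(K^{-1}T\setminus U)$.
\end{enumerate}
\end{prop}

The chain $U$ is the union of the translates $\Delta+je$, $j\in\Z$, of the double cone
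\[ \Delta=\{\psi\geq0\}, \qquad \psi(t,y)=\min\{t,1-t\}-4|y|. \]
The function $\psi$ is concave and $5$-Lipschitz, and $\Delta$ is a convex body of diameter $1$ with boundary $\{\psi=0\}$.

\subsection{A lattice path}
Let $m\geq2$ be an integer and $M=10dm$. Choose a simple lattice path $P$ that starts at $0$ and has vertex set $\{0,\dots,m-1\}^{d-1}$. Such a path exists by induction on the dimension: run through the path of one dimension less, alternately forwards and backwards, in $m$ successive layers.

Now walk in $\Z^d$ from $0$ to $Me$ as follows. Take $M$ steps in the direction $e$, but on reaching the hyperplane $t=4dm+j$, for $j=1,\dots,2m$, pause to run through $P$ in the $y$-variables, forwards if $j$ is odd and backwards if $j$ is even. This is a simple path with
\[ K=M+2m(m^{d-1}-1)>M \]
edges. Since $K\geq m^d=(M/10d)^d$, we can fix $m$ so large that $K\geq M^{d-1/n}$. A vertex off the axis has $|y|\leq dm$ and $4dm<t<6dm$. Hence every vertex except the two endpoints satisfies $\min\{t,M-t\}\geq4|y|+1$.

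Scale the path by $1/M$ and parametrize it with constant speed $\lambda=K/M$. We get a path $\gamma\colon[0,1]\to\R^d$ from $0$ to $e$ whose edges are $\gamma(I_i)$, where $I_i=[\frac{i-1}{K},\frac iK]$ for $1\leq i\leq K$. Its first coordinate is nondecreasing, and its first and last edges lie on the axis. By concavity,
\begin{equation}\label{eq:inside}
\psi\geq 1/M \quad\text{on }\gamma(I_i)\text{ for }1<i<K.
\end{equation}
Moreover, if $t\in I_i$ and $t'\in I_j$ with $i\neq j$, then
\begin{equation}\label{eq:sep}
|\gamma(t)-\gamma(t')|\geq\max\big\{\lambda\dist(t,K^{-1}\Z),\ |t-t'|/M\big\}.
\end{equation}
Indeed, nonconsecutive edges are at distance at least $1/M$. Consecutive edges meet at a point $\gamma(t_0)$ at an angle $\pi/2$ or $\pi$, and then the left side is at least $\lambda\max\{|t-t_0|,|t'-t_0|\}$.

\subsection{A radial stretch}
Let $\phi(r)=\lambda r$ for $0\leq r\leq5/K$, let $\phi(\frac12)=\frac12$, and let $\phi$ be affine in between. It is strictly increasing because $5/M<\frac12$. Define
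\[ a(je+r\omega)=je+\phi(r)\omega \qquad (j\in\Z,\ 0\leq r\leq\tfrac12,\ |\omega|=1), \]
and let $a$ be the identity outside these balls. For $s\in[0,1]$, the map $a_s=(1-s)\,\id+sa$ has the same form, with $(1-s)r+s\phi(r)$ in place of $\phi(r)$. The slopes of this function lie between two positive constants independent of $s$, so the $a_s$ are uniformly bi-Lipschitz homeomorphisms of $\R^d$. Each $a_s$ maps $\Delta$ onto itself, because $\Delta$ meets only the balls centered at $0$ and $e$, and in each of them it is a cone with vertex at the center.

\subsection{Folding the chain}
The part of $K^{-1}U$ over $I_i$ is the small double cone $\Delta_i=K^{-1}(\Delta+(i-1)e)$. The direction of the edge $\gamma(I_i)$ is either $e$ or perpendicular to $e$. In the first case let $R_i=\id$. In the second, let $R_i$ be the quarter turn that takes $e$ to this direction and fixes all vectors orthogonal to both. In either case $\langle R_iv,v\rangle\geq0$ for all $v$.

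On $A=\partial\Delta\cup\Delta_1\cup\dots\cup\Delta_K$ define
\[ h=a \ \text{ on }\partial\Delta, \qquad h(t,y)=\gamma(t)+\lambda R_i(0,y) \ \text{ on }\Delta_i, \]
and put $h_s=(1-s)\,\id+sh$. Thus $h$ is a similarity on $\Delta_i$, with linear part $\lambda R_i$. On $\Delta_1$ and $\Delta_K$ this similarity agrees with $a$.

If $x\in\Delta_i$ with $1<i<K$, then $|y|\leq\frac1{8K}$. Hence $\psi(x)\geq\frac1{2K}$, and $\psi(h(x))\geq\frac1M-\frac5{8M}$ by \eqref{eq:inside}. By concavity,
\begin{equation}\label{eq:gap}
\psi(h_s(x))\geq\frac1{4K} \qquad (x\in\Delta_i,\ 1<i<K,\ 0\leq s\leq1).
\end{equation}
In particular these $\Delta_i$ miss $\partial\Delta$. Two small cones can meet only on the axis, where both formulas give $\gamma$. So $h$ is well defined.

\begin{lem}\label{lem:fold}
The map $h$ extends to a bi-Lipschitz homeomorphism $\tilde h$ of $\R^d$.
\end{lem}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:ext} for a pair $x,x'\in A$. Up to symmetry there are four cases. In the last two we use the inequality
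\begin{equation}\label{eq:acute}
|u+v|\geq(|u|+|v|)/\sqrt2 \qquad\text{when }\langle u,v\rangle\geq0.
\end{equation}

\emph{Case I.} $x,x'\in\partial\Delta\cup\Delta_1\cup\Delta_K$. On this set $h_s=a_s$, and the maps $a_s$ are uniformly bi-Lipschitz.

\emph{Case II.} $x\in\partial\Delta$ and $x'\in\Delta_i$ with $1<i<K$. Since $h_s(x)\in\partial\Delta$, \eqref{eq:gap} gives $\frac1{20K}\leq|h_s(x)-h_s(x')|\leq1$ for every $s$, including $s=0$.

\emph{Case III.} $x,x'\in\Delta_i$. With $v=x-x'$, we have $h_s(x)-h_s(x')=(1-s)v+s\lambda R_iv$. By \eqref{eq:acute}, the norm of this vector lies between $|v|/\sqrt2$ and $\lambda|v|$.

\emph{Case IV.} $x\in\Delta_i$ and $x'\in\Delta_j$ with $i\neq j$. Put $u=(t-t')e$ and $v=\gamma(t)-\gamma(t')$. Then $\langle u,v\rangle\geq0$, because the first coordinate of $\gamma$ is nondecreasing. We have $4|y|\leq\dist(t,K^{-1}\Z)\leq|u|$, and $4\lambda|y|\leq|v|$ by \eqref{eq:sep}. The same bounds hold for $y'$. Therefore, by \eqref{eq:acute} and \eqref{eq:sep},
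\begin{align*}
|h_s(x)-h_s(x')|&\geq|(1-s)u+sv|-(1-s+s\lambda)(|y|+|y'|)\\
&\geq\Big(\frac1{\sqrt2}-\frac12\Big)\big((1-s)|u|+s|v|\big)\geq\frac{|u|}{5M}\geq\frac{|x-x'|}{10M}.
\end{align*}
Also $|h(x)-h(x')|\leq\frac32|v|\leq\frac32\lambda|x-x'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g}]
The homeomorphism $\tilde h$ maps $\partial\Delta$ onto itself, and hence maps $\Delta$ onto itself. Define
\[ g(x+je)=\tilde h(x)+je \quad (x\in\Delta,\ j\in\Z), \qquad g=a \ \text{ outside }U. \]
The two formulas agree on $\partial U$, and $g$ is a bijection satisfying (1) and (2). The convex sets $\Delta+je$ cut any segment into finitely many subsegments, on each of which $g$ is given by one formula. So $g$ is Lipschitz, and the same argument applies to $g^{-1}$.

The set $K^{-1}U$ is the union of the cones $\Delta_i+je$, and $Dg=\lambda R_i$ in the interior of each. If $x\in K^{-1}T\setminus U$, then $\dist(t,\Z)<4|y|\leq4/K$. Hence $x$ is at distance less than $5/K$ from $\Z e$, and $Dg(x)=Da(x)=\lambda\,\id$. This proves (3).
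\end{proof}

\section{A snowflaking homeomorphism of $\R^{N+2}$}\label{sec:snow}

We now use $g$ to construct the ambient map.

\begin{prop}\label{prop:F}
Let $0\leq\alpha\leq N+\frac{n-1}{n}$ and $\beta=\frac{\alpha}{1+\alpha}$. There is a homeomorphism $F$ of $\R^d$ such that, for all $x\neq x'$,
\begin{equation}\label{eq:F}
|F(x)-F(x')|\simeq\frac{|x-x'|}{(|y|+|x-x'|)^{\beta}}.
\end{equation}
\end{prop}

\begin{cor}\label{cor:qs}
The map $F$ is $\eta$-quasisymmetric with $\eta(\tau)=C\max\{\tau,\tau^{1/d}\}$, where $C$ depends only on $N$ and $n$.
\end{cor}

\begin{proof}
For fixed $x$, the function $f(\delta)=\delta(|y|+\delta)^{-\beta}$ is increasing and satisfies $f(\tau\delta)\leq\max\{\tau,\tau^{1-\beta}\}f(\delta)$. Moreover $1-\beta\geq1/d$.
\end{proof}

If $\alpha=0$ we take $F=\id$. Assume for the rest of the section that $\alpha>0$.

\subsection{Choice of scales}
Since $K\geq M^{d-1/n}\geq M^{1+\alpha}$, we have $K^{\beta}\leq\lambda$. For $k\in\Z$, let $r_k$ be the smallest number of the form $K^i$, $i\in\Z$, with $r_k^{-\beta}\leq\lambda^k$. By minimality,
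\begin{equation}\label{eq:scales}
\lambda^{k-1}<r_k^{-\beta}\leq\lambda^k.
\end{equation}
In particular $r_{k-1}/r_k$ is a positive power of $K$, so
\begin{equation}\label{eq:nest}
r_kS\subset r_{k-1}K^{-1}S\subset r_{k-1}S \qquad\text{for }S\in\{T,U\}.
\end{equation}

\subsection{Finite compositions}
Put $g_k(x)=r_k\,g(x/r_k)$. For integers $p\geq1$ define
\[ F_p=\lambda^{-p}\,g_{-p}\circ g_{-p+1}\circ\dots\circ g_p, \qquad w_p(r)=\max\big\{\lambda^{-p},\min\{r^{-\beta},\lambda^p\}\big\}. \]
Each $F_p$ is a bi-Lipschitz homeomorphism of $\R^d$ fixing the origin. Each $w_p$ is a weight to which Lemma \ref{lem:length} applies.

\begin{lem}\label{lem:der}
For almost every $x$ and all $v\in\R^d$, we have $|DF_p(x)v|\simeq w_p(|y|)\,|v|$.
\end{lem}

\begin{proof}
Let $z_p=x$ and $z_{j-1}=g_j(z_j)$. Bi-Lipschitz maps are differentiable almost everywhere and preserve null sets. So we may assume that
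\[ DF_p(x)=\lambda^{-p}\,Dg_{-p}(z_{-p})\cdots Dg_p(z_p) \]
and that no $z_j/r_j$ lies in the null set excluded in Proposition \ref{prop:g}(3).

Let $S\in\{T,U\}$. The map $g_j$ preserves $r_jS$. By \eqref{eq:nest} and induction, $z_j\in r_jS$ therefore implies $z_i\in r_iK^{-1}S$ for all $i<j$. Hence at most one index $j$ satisfies $z_j\in r_jS\setminus r_jK^{-1}S$. Call such an index \emph{exceptional}. There are at most two exceptional indices, one for $T$ and one for $U$.

Let $k$ be the largest index in $[-p,p]$ with $|y|\leq r_k$, and let $k=-p-1$ if there is none. By \eqref{eq:scales} and the definition of $w_p$,
\[ \lambda^{k-1}\leq w_p(|y|)\leq\lambda^{k+1}. \]
For $k<j\leq p$, the map $g_j$ is the identity near $x$. For the remaining $k+p+1$ indices we thus have $z_j\in r_jT$. If such an index is not exceptional, then $z_j/r_j$ lies in $K^{-1}T$, and it lies either in $K^{-1}U$ or outside $U$. So $\lambda^{-1}Dg_j(z_j)$ is orthogonal by Proposition \ref{prop:g}(3). An exceptional factor distorts lengths by at most the bi-Lipschitz constant of $g$. Thus $|DF_p(x)v|\simeq\lambda^{-p}\lambda^{k+p+1}|v|\simeq w_p(|y|)\,|v|$.
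\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:F}]
The Lipschitz constant of a Lipschitz map on a ball is the essential supremum of the norm of its derivative. Apply this to $F_p$ and $F_p^{-1}$ on small balls. Since $w_p$ is continuous and positive on $[0,\infty)$, Lemma \ref{lem:der} shows that every point $x$ has a neighborhood on which $F_p$ multiplies distances by a factor comparable to $w_p(|y|)$. Hence, for every rectifiable path $\sigma$, the Euclidean length of $F_p\circ\sigma$ is comparable to $\ell_{w_p}(\sigma)$.

Take for $\sigma$ first the preimage of the segment from $F_p(x)$ to $F_p(x')$, and then the two-segment path of Lemma \ref{lem:length}. As $\frac1{1-\beta}\leq d$, that lemma gives
\begin{equation}\label{eq:Fp}
|F_p(x)-F_p(x')|\simeq|x-x'|\,w_p\big(|y|+|x-x'|\big).
\end{equation}
The right side is at most $\max\{|x-x'|,|x-x'|^{1-\beta}\}$, and $F_p(0)=0$. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to a map $F$. Letting $p\to\infty$ in \eqref{eq:Fp} yields \eqref{eq:F}.

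By \eqref{eq:F}, $F$ is continuous and injective, so it is open by invariance of domain. Its image is closed because $|F(x)|\simeq|x|^{1-\beta}$. Thus $F$ is a homeomorphism onto $\R^d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The space $\mathbb{G}_0$ is the Euclidean plane, so let $0<\alpha\leq N+\frac{n-1}{n}$. Put $\beta=\frac{\alpha}{1+\alpha}$ and $w(r)=r^{-\beta}$. Following Meyerson \cite{Meyerson}, consider the bijection
\[ H\colon\Ga\to\R^2, \qquad H(x_1,x_2)=(t,y)=(x_2,\,x_1|x_1|^{\alpha}). \]
Along an absolutely continuous path $\sigma=(x_1,x_2)$ we have $w(|y|)=|x_1|^{-\alpha}$ and $\dot y=(1+\alpha)|x_1|^{\alpha}\dot x_1$. Also $\dot x_1=0$ almost everywhere on the set where $x_1=0$. Hence
\[ \ell_w(H\circ\sigma)=\int_0^1\sqrt{(1+\alpha)^2\dot x_1^2+|x_1|^{-2\alpha}\dot x_2^2}\,ds\simeq\ell_{\Ga}(\sigma). \]
The preimage of a segment under $H$ is an absolutely continuous path. So both parts of Lemma \ref{lem:length}, applied in the plane, give
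\[ d_{\Ga}(\xi,\xi')\simeq\rho_w(H(\xi),H(\xi')) \qquad\text{for distinct }\xi,\xi'\in\Ga. \]

Identify $\R^2$ with $\R^2\times\{0\}\subset\R^{N+2}$, and let $F$ be the map of Proposition \ref{prop:F}. The right side of \eqref{eq:F} is $\rho_w(x,x')$, so
\[ |F(H(\xi))-F(H(\xi'))|\simeq d_{\Ga}(\xi,\xi'), \]
with constants depending only on $N$ and $n$. By Corollary \ref{cor:qs}, after composing with a reflection if necessary, $F$ is quasiconformal. Therefore $F\circ H$ is an $L(N,n)$-bi-Lipschitz homeomorphism of $\Ga$ onto the quasiplane $F(\R^2\times\{0\})$. \qed

\begin{thebibliography}{99}

\bibitem{Assouad}
P.~Assouad.
\newblock Plongements lipschitziens dans $\R^n$.
\newblock {\em Bull. Soc. Math. France}, 111(4):429--448, 1983.

\bibitem{Bellaiche}
A.~Bella\"iche.
\newblock The tangent space in sub-Riemannian geometry.
\newblock In {\em Sub-Riemannian geometry}, Progr. Math. 144, pages 1--78. Birkh\"auser, 1996.

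\bibitem{FrLa}
B.~Franchi and E.~Lanconelli.
\newblock H\"older regularity theorem for a class of linear nonuniformly elliptic operators with measurable coefficients.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 10(4):523--541, 1983.

\bibitem{GV}
F.~W. Gehring and J.~V\"ais\"al\"a.
\newblock Hausdorff dimension and quasiconformal mappings.
\newblock {\em J. London Math. Soc. (2)}, 6:504--512, 1973.

\bibitem{Kirs}
M.~D. Kirszbraun.
\newblock \"Uber die zusammenziehende und Lipschitzsche Transformationen.
\newblock {\em Fund. Math.}, 22:77--108, 1934.

\bibitem{Meyerson}
W.~Meyerson.
\newblock The Grushin plane and quasiconformal Jacobians.
\newblock arXiv:1112.0078, 2011.

\bibitem{Romney}
M.~Romney.
\newblock Conformal Grushin spaces.
\newblock {\em Conform. Geom. Dyn.}, 20:97--115, 2016.

\bibitem{RV}
M.~Romney and V.~Vellis.
\newblock Bi-Lipschitz embedding of the generalized Grushin plane into Euclidean spaces.
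\newblock arXiv:1503.06588, 2015.

\bibitem{Seo}
J.~Seo.
\newblock A characterization of bi-Lipschitz embeddable metric spaces in terms of local bi-Lipschitz embeddability.
\newblock {\em Math. Res. Lett.}, 18(6):1179--1202, 2011.

\bibitem{Vais}
J.~V\"ais\"al\"a.
\newblock {\em Lectures on $n$-dimensional quasiconformal mappings}.
\newblock Lecture Notes in Math. 229. Springer, 1971.

\bibitem{Wu}
J.-M. Wu.
\newblock Bilipschitz embedding of Grushin plane in $\R^3$.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 14(2):633--644, 2015.

\bibitem{Wu2}
J.-M. Wu.
\newblock Geometry of Grushin spaces.
\newblock {\em Illinois J. Math.}, 59(1):21--41, 2015.

\end{thebibliography}

\end{document}
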